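\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\wo}{\wp(\omega)}
\newcommand{\io}{\in\omega}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\gen}[1]{\langle#1\rangle}
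\newcommand{\seqn}[1]{\langle#1\colon n\io\rangle}
\DeclareMathOperator{\ba}{ba}

\begin{document}

\title[Block densities and the Nikodym and Grothendieck properties]{Block densities and the Nikodym and Grothendieck properties of Boolean algebras generated by ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sobota and \.{Z}uchowski proved that the Grothendieck property implies the Nikodym property for every algebra generated by an ideal of a $\sigma$-complete Boolean algebra, and that the reverse implication fails for $\frakc$ many $\F_{\sigma\delta}$, and $2^\frakc$ many non-analytic, pairwise non-isomorphic subalgebras of $\wo$ of this kind. We give a short elementary proof of all three assertions. Both families come from one construction, which assigns an algebra with the Nikodym property to each free filter on $\omega$, distinct filters giving non-isomorphic algebras. Apart from elementary facts, the proof uses only the Nikodym--And\^{o} theorem and the existence of $2^\frakc$ ultrafilters on $\omega$.
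\end{abstract}

\maketitle

\section{Introduction}

By a \textit{measure} on a Boolean algebra $\aA$ we mean a bounded finitely additive function $\aA\to\mathbb{R}$. With the variation norm, measures form the Banach space $\ba(\aA)$. Call a sequence $\seqn{\mu_n}$ of measures \textit{pointwise null} if $\mu_n(A)\to0$ for all $A\in\aA$. This note concerns two classical properties of such sequences.

\begin{definition}
We say that $\aA$ has the \textit{Nikodym property} if all pointwise null sequences in $\ba(\aA)$ are norm bounded, and that it has the \textit{Grothendieck property} if all norm bounded pointwise null sequences in $\ba(\aA)$ are weakly null.
\end{definition}

Every $\sigma$-complete algebra has the first property by the Nikodym--And\^{o} theorem \cite{And61}, and the second by a theorem of Grothendieck \cite{Gro53}. Schachermayer \cite{Sch82} showed that the first property does not imply the second, and Talagrand \cite{Tal84} refuted the other implication under the Continuum Hypothesis.

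Sobota and \.{Z}uchowski \cite{SZ} compared the two properties for the subalgebra $\aA\gen{\iI}$ generated by an ideal $\iI$ of $\aA$. Their main result consists of the following three statements, in which $\wo$ carries the topology of the Cantor space.

\begin{theoreml}\label{thm:borel}
There are $\frakc$ many pairwise non-isomorphic $\F_{\sigma\delta}$ algebras of the form $\wo\gen{\iI}$ which have the Nikodym property and lack the Grothendieck property.
\end{theoreml}

\begin{theoreml}\label{thm:nonanalytic}
There are $2^\frakc$ many pairwise non-isomorphic non-analytic algebras of the form $\wo\gen{\iI}$ which have the Nikodym property and lack the Grothendieck property.
\end{theoreml}

\begin{theoreml}\label{thm:implication}
Let $\iI$ be an ideal in a Boolean algebra $\aA$. Suppose that $\aA$ has the Nikodym property, or merely that $\aA_A=\{B\in\aA\colon B\le A\}$ has it for every $A\in\iI$. If $\aA\gen{\iI}$ lacks the Nikodym property, then it lacks the Grothendieck property.
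\end{theoreml}

The proofs in \cite{SZ} start from a disjointification theorem for sequences of measures with a strong Nikodym concentration point. For Theorem \ref{thm:borel}, the Nikodym property is then split into two parts, one treated with P-points and Seever's theorem \cite{See68}, the other with \.{Z}uchowski's characterization of Erd\H{o}s--Ulam ideals \cite{Zuc25}. The ideals are supplied by Kwela \cite{Kwe18}, and the Grothendieck property is excluded by results of Marciszewski and Sobota \cite{MS24}. Theorem \ref{thm:nonanalytic} needs a second construction, in which two Stone spaces are glued together.

We prove the three theorems directly, without Stone spaces and without using any of these results. Two short lemmas suffice for Theorem \ref{thm:implication}: a failure of the Nikodym property produces an unbounded additive function $\iI\to[0,\infty)$, and the normalized restrictions of such a function refute the Grothendieck property. For the examples, we take a free filter $\fF$ and the ideal of those sets whose densities in the intervals $[n!,(n+1)!)$ tend to $0$ along $\fF$. The same two lemmas apply to the algebra generated by this ideal. Moreover, \textit{the isomorphism type of this algebra determines the filter $\fF$ itself}, so Theorems \ref{thm:borel} and \ref{thm:nonanalytic} both reduce to counting filters.

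\medskip

Several ingredients have earlier sources. Lemma \ref{lem:nik} is a version of the local-to-global boundedness criterion of Drewnowski, Florencio, and Pa\'ul \cite{DFP96}; see also \cite[Section 2]{DP00}. Proposition \ref{prop:nik} could be deduced from their theorem on null ideals of strongly non-atomic submeasures \cite{DFP96}, which extends the case of the density zero ideal \cite{DFP94}, together with \cite[Remark 2.2.(a)]{DP00}. Our proof of it uses the same classical idea of cutting $\omega$ into pieces of small density. Measures like those in Lemma \ref{lem:gr} appear in \cite{MS24} and \cite{SZ}. Limits of block densities along a filter are familiar from summability theory, see \cite{DSG11} and cf.\ \cite{BL20}. Finally, the counting in Proposition \ref{prop:rigid} is adapted from Kwela \cite[Proposition 5]{Kwe18} and from \cite[Section 6.3]{SZ}, where it separates ideals indexed by an almost disjoint family.

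What we add is the observation that this counting works for arbitrary filters and, when done with half-blocks, separates the algebras themselves. This removes both the second construction and the passage from non-isomorphic ideals to non-isomorphic algebras. We also add the direct derivation of Theorem \ref{thm:implication}.

\medskip

Section \ref{sec:prelim} fixes notation. Theorem \ref{thm:implication} is proved in Section \ref{sec:ideals}, and Theorems \ref{thm:borel} and \ref{thm:nonanalytic} in Section \ref{sec:families}. Section \ref{sec:further} is not needed for these proofs. It contains a short proof of the theorem on strong concentration points from which \cite{SZ} derives Theorem \ref{thm:implication}, and an answer to a question from that paper. The other results of \cite{SZ} are not discussed here.

\section{Preliminaries\label{sec:prelim}}

All ideals and filters are proper. If $\iI$ is an ideal in $\aA$ and $\iI^*=\{A^c\colon A\in\iI\}$, then $\aA\gen{\iI}=\iI\cup\iI^*$. The function $\delta$ equal to $0$ on $\iI$ and to $1$ on $\iI^*$ is a probability measure on $\aA\gen{\iI}$.

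The \textit{variation} of a measure $\mu$ on $\aA$ is the non-negative measure
\[|\mu|(A)=\sup\big\{|\mu(B)|+|\mu(C)|\colon\ B,C\le A,\ B\wedge C=0_\aA\big\},\]
and $\|\mu\|=|\mu|(1_\aA)\le2\sup_{A\in\aA}|\mu(A)|$. The Nikodym property passes from $\aA$ to each $\aA_A$, since extending measures from $\aA_A$ by the formula $B\mapsto\mu(A\wedge B)$ preserves norms and pointwise null sequences.

A filter $\fF$ on $\omega$ is \textit{free} if it contains all cofinite sets. For real numbers $x_n$ we write $\lim_\fF x_n=0$ if $\{n\colon|x_n|<\varepsilon\}\in\fF$ for all $\varepsilon>0$. A \textit{pseudo-intersection} of $\fF$ is an infinite set $M\sub\omega$ such that $M\sm X$ is finite for all $X\in\fF$. For such $M$, the equality $\lim_\fF x_n=0$ implies that $\langle x_n\colon n\in M\rangle$ tends to $0$ in the usual sense. All intervals $[a,b)$ with integer endpoints are taken in $\omega$.

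\section{Non-negative measures and algebras generated by ideals\label{sec:ideals}}

Throughout this section $\iI$ is an ideal in a Boolean algebra $\aA$.

\begin{lemma}\label{lem:nik}
If $\aA_A$ has the Nikodym property for every $A\in\iI$ but $\aA\gen{\iI}$ does not, then there is an unbounded finitely additive function $\lambda\colon\iI\to[0,\infty)$.
\end{lemma}
\begin{proof}
Let $\seqn{\mu_n}$ be pointwise null on $\aA\gen{\iI}$ and not norm bounded. For $A\in\iI$ we have $\aA_A\sub\iI$, so $s(A)=\sup_n|\mu_n|(A)$ is finite by the Nikodym property of $\aA_A$. Both $|\mu_n(A)|$ and $|\mu_n(A^c)|$ are at most $s(A)+\sup_m|\mu_m(1_\aA)|$. Since the norms are unbounded, $s$ must be unbounded on $\iI$. Choose $A_k\in\iI$ and $n_k\io$ with $|\mu_{n_k}|(A_k)>4^k$, and for $A\in\iI$ put
\[\lambda(A)=\sum_{k\io}2^{-k}|\mu_{n_k}|(A).\]
Then $\lambda$ is finitely additive, $\lambda(A)\le2s(A)<\infty$, and $\lambda(A_k)>2^k$.
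\end{proof}

\begin{lemma}\label{lem:gr}
Suppose that there are probability measures $\rho_n$ on $\aA\gen{\iI}$ and elements $A_n\in\iI$ such that $\rho_n(A_n)=1$ for all $n\io$ and $\rho_n(A)\to0$ for all $A\in\iI$. Then $\aA\gen{\iI}$ lacks the Grothendieck property.
\end{lemma}
\begin{proof}
The measures $\nu_n=\rho_n-\delta$ have norm at most $2$. They are pointwise null, because $\nu_n(A)=\rho_n(A)=-\nu_n(A^c)$ for $A\in\iI$. For $\nu\in\ba(\aA\gen{\iI})$ let
\[\Phi(\nu)=\lim_{A\in\iI}\nu(A),\]
the limit being taken along the directed set $(\iI,\le)$. It exists by monotonicity when $\nu\ge0$, and hence for every $\nu=|\nu|-(|\nu|-\nu)$. Clearly $\Phi$ is linear and $|\Phi(\nu)|\le\|\nu\|$. As $\Phi(\nu_n)=1$ for all $n$, the sequence $\seqn{\nu_n}$ is not weakly null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:implication}]
Take $\lambda$ from Lemma \ref{lem:nik} and $A_n\in\iI$ with $\lambda(A_n)>n$. The probability measures $\rho_n(B)=\lambda(B\wedge A_n)/\lambda(A_n)$ satisfy $\rho_n(A_n)=1$ and $\rho_n(A)\le\lambda(A)/\lambda(A_n)\to0$ for $A\in\iI$. Apply Lemma \ref{lem:gr}.
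\end{proof}

\section{Large families of algebras defined by block densities\label{sec:families}}

Partition $\omega$ into the blocks $P_0=\{0\}$ and $P_n=[n!,(n+1)!)$ for $n\ge1$, so that $|P_n|=n\cdot n!$ for $n\ge1$. For $A\sub\omega$ and a free filter $\fF$ on $\omega$ put
\[d_n(A)=\frac{|A\cap P_n|}{|P_n|},\qquad\zZ_\fF=\big\{A\sub\omega\colon\ \lim\nolimits_\fF d_n(A)=0\big\},\qquad\bB_\fF=\wo\gen{\zZ_\fF}.\]
Note that $\zZ_\fF$ is an ideal containing all finite sets.

\begin{proposition}\label{prop:nik}
For every free filter $\fF$ the algebra $\bB_\fF$ has the Nikodym property.
\end{proposition}
\begin{proof}
Suppose not. Since $\wo$ has the Nikodym property, Lemma \ref{lem:nik} gives an unbounded finitely additive function $\lambda\colon\zZ_\fF\to[0,\infty)$.

Fix $k\io$ and let $m=2^k$. For $r<m$ put $C_r=\{i\ge m!\colon i\equiv r\pmod m\}$. Then $d_n(C_r)=0$ for $n<m$, and $d_n(C_r)=2^{-k}$ for $n\ge m$, as $m$ then divides $|P_n|$. For all $A\in\zZ_\fF$ we have
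\[\lambda(A)\le\lambda\big([0,m!)\big)+\sum_{r<m}\lambda(A\cap C_r).\]
Since $\lambda$ is unbounded, some set $A_k\in\zZ_\fF$ of the form $A\cap C_r$ satisfies $\lambda(A_k)>k$. It also satisfies $d_n(A_k)\le2^{-k}$ for all $n$.

Let $U=\bigcup_kA_k$. For all $j,n\io$ we have $d_n(U)\le d_n(A_0\cup\dots\cup A_j)+2^{-j}$, and so $U\in\zZ_\fF$. But then $\lambda(U)\ge\lambda(A_k)>k$ for every $k$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:gr}
If a free filter $\fF$ has a pseudo-intersection $M$, then $\bB_\fF$ lacks the Grothendieck property.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:gr} to the measures $d_n$ and the sets $P_n$, where $n\in M$.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $\fF$ and $\gG$ are distinct free filters, then $\bB_\fF$ and $\bB_\gG$ are not isomorphic.
\end{proposition}
\begin{proof}
By symmetry we may fix $Y\in\gG\sm\fF$. As $\fF$ is free, the set $X=\{n\ge4\colon n\notin Y\}$ meets every member of $\fF$. Suppose that there is an isomorphism of $\bB_\fF$ onto $\bB_\gG$. The atoms of both algebras are exactly the singletons, so it has the form $A\mapsto f[A]$ for a permutation $f$ of $\omega$. In particular, $f[A]\in\bB_\gG$ implies $A\in\bB_\fF$ for every $A\sub\omega$. Consider
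\[A=\bigcup_{n\in X}\big\{i\in P_n\colon\ i\text{ is even and }f(i)\ge n!\big\}.\]

Let $n\in X$. Half of the elements of $P_n$ are even, and only $n!\le|P_n|/4$ numbers $i$ satisfy $f(i)<n!$. Hence $1/4\le d_n(A)\le1/2$. It follows that neither $A$ nor $\omega\sm A$ belongs to $\zZ_\fF$, that is, $A\notin\bB_\fF$.

Now let $m\in Y$, $m\ge1$. If $i\in A\cap P_n$ and $f(i)\in P_m$, then $n!\le f(i)<(m+1)!$ and $n\notin Y$, so $n<m$ and therefore $i<m!$. Thus $d_m(f[A])\le m!/|P_m|=1/m$. As $\gG$ is free and contains $Y$, we get $f[A]\in\zZ_\gG\sub\bB_\gG$, a contradiction.
\end{proof}

It remains to choose the filters. For an infinite set $M\sub\omega$ let $\fF_M=\{X\sub\omega\colon M\sm X\text{ is finite}\}$. This is a free filter with pseudo-intersection $M$.

\begin{proof}[Proof of Theorem \ref{thm:borel}]
The filter $\fF_M$ determines $M$ up to a finite set, so there are $\frakc$ such filters. By Propositions \ref{prop:nik}--\ref{prop:rigid}, their algebras have the Nikodym property, lack the Grothendieck property, and are pairwise non-isomorphic. Each $d_n$ is continuous on $\wo$, so the ideal
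\[\zZ_{\fF_M}=\bigcap_{k\ge1}\ \bigcup_{j\io}\ \bigcap_{n\in M,\,n\ge j}\big\{A\sub\omega\colon\ d_n(A)\le1/k\big\}\]
is $\F_{\sigma\delta}$. So is $\bB_{\fF_M}$, being the union of this ideal and its image under the homeomorphism $A\mapsto\omega\sm A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonanalytic}]
Let $E$ be the set of even numbers. By Posp\'{\i}\v{s}il's theorem \cite[Theorem 7.6]{Jec03}, there are $2^\frakc$ free ultrafilters $\uU$ on $\omega$ containing $\omega\sm E$. Each free filter $\uU\cap\fF_E$ has pseudo-intersection $E$. These filters are distinct, because $X\in\uU$ if and only if $X\cup E\in\uU\cap\fF_E$. By Propositions \ref{prop:nik}--\ref{prop:rigid}, they give $2^\frakc$ pairwise non-isomorphic algebras which have the Nikodym property and lack the Grothendieck property. The Cantor space has only $\frakc$ analytic subsets, so $2^\frakc$ of these algebras are non-analytic.
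\end{proof}

\section{Concentration points and Borel complexity\label{sec:further}}

Let $\seqn{\mu_n}$ be a pointwise null sequence of measures on $\aA$. Following \cite[Section 3]{SZ}, call an ultrafilter $t$ in $\aA$ its \textit{strong Nikodym concentration point} if for all $N\io$ and $A\in t$ one can find $n\io$ and $B\le A$ with $B\notin t$ and
\[|\mu_n(B)|>N\cdot\big(|\mu_n|(A^c)+1\big).\]
In \cite{SZ}, Theorem \ref{thm:implication} is obtained from the next result. It too has a short proof, based on Schur's theorem that weakly null sequences in $\ell_1$ are norm null (see \cite[Chapter VII]{Die84}).

\begin{theorem}[{\cite[Section 3.1]{SZ}}]
If some pointwise null sequence $\seqn{\mu_n}$ on $\aA$ has a strong Nikodym concentration point $t$, then $\aA$ lacks the Grothendieck property.
\end{theorem}
\begin{proof}
Put $s_n=\sup_{B\notin t}|\mu_n(B)|$ and $\nu_n=\mu_n/(1+s_n)$. The sequence $\seqn{\nu_n}$ is pointwise null. It is norm bounded, since $|\nu_n(B)|\le1$ and $|\nu_n(B^c)|\le1+|\mu_n(1_\aA)|$ for $B\notin t$.

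Fix $A\in t$ and let $r_n=\sup\{|\mu_n(B)|\colon B\le A,\ B\notin t\}$. The hypothesis with $N=1$ gives $n$ such that
\[1+s_n\le1+|\mu_n|(A^c)+r_n<2r_n.\]
Hence $|\nu_n(B)|>1/2$ for some $B\le A$ with $B\notin t$. Using this repeatedly, with $A=(B_0\vee\dots\vee B_{k-1})^c$ at step $k$, we get pairwise disjoint $B_k\notin t$ such that $\sup_n|\nu_n(B_k)|>1/2$ for every $k\io$.

The map $\nu\mapsto\langle\nu(B_k)\colon k\io\rangle$ is a bounded operator from $\ba(\aA)$ to $\ell_1$. If $\seqn{\nu_n}$ were weakly null, Schur's theorem would give $\sum_k|\nu_n(B_k)|\to0$. Then only finitely many pairs $(n,k)$ would satisfy $|\nu_n(B_k)|>1/2$, a contradiction.
\end{proof}

\begin{remark}
It is asked in \cite[Section 8]{SZ} whether a Borel filter on $\omega$ which is not $\F_{\sigma\delta}$ can generate an algebra with the Nikodym property. Proposition \ref{prop:nik} shows that it can. There are Borel free filters of arbitrarily high Borel class \cite{LMP85}, so fix one, $\fF$, which is not $\F_{\sigma\delta}$. The ideal $\zZ_\fF$ is Borel, being the intersection of the preimages of $\fF$ under the continuous maps $A\mapsto\{n\colon d_n(A)<1/k\}$, $k\ge1$. It is not $\F_{\sigma\delta}$, since $\fF$ is its preimage under the continuous map $X\mapsto\bigcup_{n\notin X}P_n$. The dual filter $\zZ_\fF^*$, which generates $\bB_\fF$, is therefore as required.
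\end{remark}

\end{document}
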